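# A short proof that Brauer classes on quartic del Pezzo surfaces are vertical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Várilly-Alvarado and Viray proved that every Brauer class on a locally soluble del Pezzo surface of degree 4, over a global field of characteristic not 2, is vertical for a pencil of hyperplane sections with at most two geometrically reducible members. We give a short proof of their full theorem. It uses no equations for the surface, no enumeration of Galois actions and no computer calculation. It also works in characteristic 2.

## 1. Introduction

Let $X\subset\mathbb P^4_k$ be a del Pezzo surface of degree 4, that is, a smooth complete intersection of two quadrics. Write $\operatorname{Br}_0X$ for the image of $\operatorname{Br}k$ in $\operatorname{Br}X$.

Projection from a plane meeting $X$ in a finite set is a rational map $X\dashrightarrow\mathbb P^1$. By its *fibres* we mean the members of the corresponding pencil of hyperplane sections. Removing the base points does not affect their irreducibility.

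**Theorem.** *Let $k$ be a global field of any characteristic, and let $X\subset\mathbb P^4_k$ be a del Pezzo surface of degree 4 with $X(\mathbb A_k)\neq\emptyset$. Then $\operatorname{Br}X/\operatorname{Br}_0X\cong(\mathbb Z/2)^n$ with $n\le 2$, and the following hold.*

*(a) For every $\alpha\in\operatorname{Br}X$ there is a projection from a plane, $g\colon X\dashrightarrow\mathbb P^1_k$, such that $\alpha\in g^*\operatorname{Br}k(\mathbb P^1)$ and all but at most two geometric fibres of $g$ are integral.*

*(b) There is a dominant projection from a linear space, $f\colon X\dashrightarrow\mathbb P^n_k$, such that $\operatorname{Br}X\subseteq f^*\operatorname{Br}k(\mathbb P^n)$. If $n=2$, then $f$ can be taken to be a finite morphism.*

### Previous work

The possible groups $\operatorname{Br}X/\operatorname{Br}_0X$ were determined by Manin [Ma] and Swinnerton-Dyer [SD1]. Swinnerton-Dyer described the classes by "double-fours" of lines [SD1, SD2], and Bright, Bruin, Flynn and Logan gave an algorithm to compute them [BBFL].

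In characteristic not 2, statements (a) and (b) are due to Várilly-Alvarado and Viray [VAV, Theorem 1.1], with "irreducible" in place of "integral" and without the finiteness of $f$. Their proof has four steps (numbered as in the arXiv version).

1. It constructs quaternion algebras from the rank 4 quadrics containing $X$ and their discriminants (§§2 and 3.1).
2. It decides when these algebras are nonconstant (Proposition 3.3).
3. It shows that they exhaust the Brauer group (Theorem 3.4). This is a case-by-case computation of Galois cohomology, verified in Magma. Over number fields, a second case analysis is given, starting from a formula of Wittenberg [Wi, Théorème 3.37].
4. It bounds the number of reducible fibres by two calculations in coordinates, also verified in Magma (Corollary 3.5).

Mitankin and Salgado [MS] later studied these fibrations in a special family, and Lyczak and Sarapin [LS] studied the case $n=2$. Both papers build on [VAV]. I know of no other proof of the general theorem.

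### What is new

The pencils and algebras used below are those of [VAV]. The contribution is a simpler proof, together with the extension to characteristic 2.

We start from an arbitrary cohomology class and reduce it to a normal form (Lemma 1). The class is described by a subset of a five-element set, up to complement, so the subset can be taken to have at most two elements. The algebra is then read off from the normal form. This removes the discriminants, the nontriviality criterion and the case analysis. The conclusion of Lemma 1 is a variant of Swinnerton-Dyer's classification, but we prove it directly.

The calculations in step 4 are replaced by moving one conic in its pencil (Lemmas 2 and 3). Local solubility is used once, to choose these conics compatibly with the Galois action (Lemma 4).

Two tools are borrowed. The action on the ten conic classes by signed permutations is classical; see [KST]. Computing $H^1$ inside $\operatorname{Pic}\otimes\mathbb Q$ is a standard device, used for instance in [SD1].

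## 2. Standard facts

Let $\bar k$ be a separable closure of $k$. Put $G=\operatorname{Gal}(\bar k/k)$, $\bar X=X_{\bar k}$ and $P=\operatorname{Pic}\bar X$. For $k\subseteq K\subseteq\bar k$, put $G_K=\operatorname{Gal}(\bar k/K)$. We use three standard facts, valid in every characteristic.

**(F1) Geometry** ([Ma, Chapter IV]; over separably closed fields, [Co] and [VA]). The surface $\bar X$ is the blow-up of $\mathbb P^2$ at five points, no three collinear, and it contains 16 lines. The group $P$ has a basis $M,E_1,\dots,E_5$, consisting of the pullback of a line and the exceptional classes. The hyperplane sections form the complete linear system of
$$H=-K_X=3M-\textstyle\sum E_i.$$
Each of the ten classes
$$C_i=M-E_i,\qquad C_i'=H-C_i\qquad(1\le i\le5)$$
defines a base-point-free pencil of curves of degree 2. These pencils come from the lines through the $i$-th point and the conics through the other four. Let $\mathcal C$ be the set of these ten classes.

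**(F2) The Brauer group** ([CTSa, Lemme 14], [CTSk, §5.4 and Chapter 6]). Since $\bar X$ is rational, $\operatorname{Br}\bar X=0$. Hence, inside $\operatorname{Br}k(X)$,
$$\operatorname{Br}X=\ker\big(H^2(G,\bar k(X)^\times)\to H^2(G,\operatorname{Div}\bar X)\big).$$
There is a homomorphism
$$r\colon\operatorname{Br}X\to H^1(G,P),\qquad \ker r=\operatorname{Br}_0X,$$
defined as follows. Represent $\alpha$ by a 2-cocycle $a$, and write $\operatorname{div}a=\partial d$ for a 1-cochain $d$ of divisors. Then $r(\alpha)$ is the class of $\sigma\mapsto[d_\sigma]$.

**(F3) Descent of divisor classes** ([CTSk, §5.4]). For $K/k$ finite and separable, there is an exact sequence
$$\operatorname{Pic}X_K\to P^{G_K}\to\operatorname{Br}K\to\operatorname{Br}X_K.$$
If $X(\mathbb A_k)\ne\emptyset$, an element of the kernel of the last map vanishes over every completion of $K$. It is then zero by the Albert–Brauer–Hasse–Noether theorem. So $\operatorname{Pic}X_K\to P^{G_K}$ is surjective.

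## 3. A normal form for cohomology classes

Let $S=\{1,\dots,5\}$, and let $V$ be the orthogonal complement of $H$ in $P\otimes\mathbb Q$. Put
$$e_i=C_i-\tfrac12H,\qquad\text{so that}\qquad -e_i=C_i'-\tfrac12H.$$
Then $e_i\cdot H=0$ and $e_i\cdot e_j=-\delta_{ij}$, so the $e_i$ form a basis of $V$. Write $\mathbb Z^5$ for their integer span. If $x\in P$ and $x\cdot H$ is even, then every $x\cdot e_i$ is an integer. Also, $H$ is not divisible by 2 in $P$. Therefore
$$P\cap V\subseteq\mathbb Z^5,\qquad e_i\notin P.\tag{1}$$

If $x\in P$ satisfies $x\cdot H=2$ and $x^2=0$, then $x-\frac12H$ lies in $\mathbb Z^5$ and has square $-1$. Thus these two equations characterise $\mathcal C$. This has two consequences:

- by adjunction, every smooth conic on the surface belongs to one of the ten pencils;
- $G$ permutes $\mathcal C$, so it permutes the vectors $\pm e_i$ and acts on $S$.

For $T\subseteq S$, put $v_T=\frac12\sum_{i\in T}e_i$. In particular $v_S=M-\frac34H$. Define
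$$Z=\{v\in V: v-\sigma v\in P\text{ for all }\sigma\in G\}.$$
For $v\in Z$, let $[v]\in H^1(G,P)$ be the class of the cocycle $\sigma\mapsto v-\sigma v$.

The homomorphism $Z\to H^1(G,P)$ is surjective, because $H^1(G,P\otimes\mathbb Q)=0$ and $P\otimes\mathbb Q=\mathbb QH\oplus V$. Its kernel contains $V^G$. The kernel also contains $\mathbb Z^5$ and $v_S$, since these lie in $P+\mathbb QH$.

Now $2v_T\in\mathbb Z^5$ and $v_T+v_{S\setminus T}=v_S$. So if $v_T\in Z$, then $v_{S\setminus T}\in Z$ and
$$2[v_T]=0,\qquad [v_T]=[v_{S\setminus T}].\tag{2}$$

**Lemma 1.** *Every nonzero class in $H^1(G,P)$ equals $[v_T]$ for a pair $T=\{i,j\}$ such that the $G$-orbit of $e_i+e_j$ is $\{\pm(e_i+e_j)\}$. Two such pairs that represent distinct classes have an element in common. The group $H^1(G,P)$ is killed by 2 and has order at most 4.*

*Proof.* Let $v\in Z$. By (1), the value of $v\cdot e$ modulo $\mathbb Z$ is constant as $e$ runs through a $G$-orbit $O\subseteq\{\pm e_1,\dots,\pm e_5\}$.

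If $O=-O$, this value equals its negative, so it is $0$ or $\frac12$. If $O\ne-O$, we make the value $0$ by adding to $v$ a rational multiple of the invariant vector $\sum_{e\in O}e$. This affects only the orbits $\pm O$ and does not change $[v]$.

After also subtracting an element of $\mathbb Z^5$, we have $v=v_T$ for a $G$-stable set $T$. By (2), we may assume $|T|\le2$.

Since $T$ is stable, $v_T-\sigma v_T$ is the sum of some of the $e_i$ with $i\in T$. It lies in $P$, so by (1) it is not a single $e_i$. Hence $[v_T]=0$ if $|T|\le1$. If $T=\{i,j\}$, then $v_T-\sigma v_T$ is $0$ or $2v_T$, that is, $\sigma v_T=\pm v_T$. Both signs occur if $[v_T]\ne0$. This proves the first assertion, and (2) shows that 2 kills $H^1(G,P)$.

If two such pairs $T,U$ are disjoint, then $S\setminus(T\cup U)$ is a stable set with one element. So
$$[v_T]+[v_U]=[v_{T\cup U}]=[v_{S\setminus(T\cup U)}]=0,$$
and the two classes are equal. This proves the second assertion.

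Finally, pairwise intersecting pairs in $S$ either share a common element or form a triangle, so there are at most four of them. The order of $H^1(G,P)$ is therefore a power of 2 that is at most 5. ∎

## 4. Ten general conics

In this section, points and curves are taken over an algebraically closed field containing $\bar k$. A *configuration* is a choice of one member from each of the ten pencils:
$$\Gamma=(\Gamma_A)_{A\in\mathcal C}\in\prod_{A\in\mathcal C}|A|\cong(\mathbb P^1)^{10}.$$
There are only finitely many lines on the surface, so each pencil has only finitely many members that are not smooth conics. We restrict to the dense open set on which every $\Gamma_A$ is smooth.

If $A,B\in\mathcal C$ and $B\ne A,\,H-A$, then $A\cdot B=1$. So $\Gamma_A$ and $\Gamma_B$ meet in a single point $p_{AB}$, which we call a *crossing*.

**Lemma 2.** *For all $\Gamma$ in a dense open set, every crossing $p_{CD}$ has the following properties.*

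*(i) It lies on no line of $X$, and on no $\Gamma_A$ with $A\ne C,D$.*

*(ii) If $p_{AB}$ is a crossing with $C\notin\{A,B\}$, then no conic on $X$ other than $\Gamma_D$ passes through both $p_{AB}$ and $p_{CD}$.*

*Proof.* The only member of $|D|$ through $p_{CD}$ is $\Gamma_D$. So for (ii) it suffices that, for each $N\in\mathcal C\setminus\{D\}$, the point $p_{CD}$ avoid the member of $|N|$ through $p_{AB}$.

We must therefore avoid finitely many incidence conditions. Each is closed, since $X$ is proper. The space of configurations is irreducible, so it is enough to avoid each condition separately.

In each case, $p_{CD}$ must avoid a curve that does not depend on $\Gamma_C$ and does not contain $\Gamma_D$. Such a curve meets $\Gamma_D$ in a finite set. Now move $\Gamma_C$ in its pencil, keeping the other nine conics fixed. Then $p_{CD}$ runs through all but finitely many points of $\Gamma_D$, so it can avoid this set. ∎

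Call such a configuration *general*. It gives five hyperplane sections
$$H_i=\Gamma_{C_i}+\Gamma_{C_i'}\in|H|.$$

**Lemma 3.** *Let $\Gamma$ be general and let $i\ne j$. The pencil spanned by $H_i$ and $H_j$ has four base points, none of which lies on a third section $H_l$. Every member other than $H_i$ and $H_j$ is integral.*

*Proof.* The base points are the crossings $p_{AB}$ with $A\in\{C_i,C_i'\}$ and $B\in\{C_j,C_j'\}$. By (i), they are distinct and lie on no third section $H_l$.

Let $F$ be another member of the pencil. It meets $H_i$ and $H_j$ exactly in the base points. Suppose that $F$ is not integral. Since it has degree 4, it either contains a line or is a sum of two smooth conics, possibly equal.

A line in $F$ meets the hyperplane section $H_i$, so it contains a base point. This contradicts (i).

If $F$ is a sum of two conics, one of them contains at least two of the four base points. By (ii), it is a component of $H_i$ or $H_j$. This is impossible, since $F$ meets these curves in a finite set. ∎

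**Lemma 4.** *Under the hypotheses of the Theorem, there is a general configuration over $\bar k$ such that $\sigma\Gamma_A=\Gamma_{\sigma A}$ for all $\sigma\in G$ and $A\in\mathcal C$.*

*Proof.* Let $A\in\mathcal C$ have stabiliser $G_K$. By (F3), $A$ comes from a line bundle on $X_K$. Choose a $K$-basis $s_0,s_1$ of its global sections. Each $u\in K$ gives an equivariant choice of curves on the orbit of $A$:
$$\Gamma_{\sigma A}=\sigma\big(\operatorname{div}(s_0+us_1)\big).$$
In the conjugate bases, this point of $\prod_{\sigma\in G/G_K}|\sigma A|$ has affine coordinates $(\sigma u)_\sigma$. These points are Zariski dense, because $k$ is infinite and $K\otimes_k\bar k\cong\prod_{G/G_K}\bar k$.

Taking the product over the orbits in $\mathcal C$, we see that equivariant configurations are dense. So one of them lies in the open set of Lemma 2. ∎

## 5. Proof of the Theorem

By (F2) and Lemma 1, $\operatorname{Br}X/\operatorname{Br}_0X\cong(\mathbb Z/2)^n$ with $n\le2$. Fix a configuration as in Lemma 4. Then $\sigma H_i=H_{\sigma i}$ for all $\sigma\in G$.

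### Part (a)

Suppose first that $\alpha\notin\operatorname{Br}_0X$. Write $r(\alpha)=[v_T]$ with $T=\{i,j\}$ as in Lemma 1. The stabiliser of $e_i+e_j$ is $G_L$ for a separable quadratic extension $L/k$. Elements of $G_L$ preserve the sets $\{C_i,C_j\}$ and $\{C_i',C_j'\}$, and the other elements of $G$ exchange them.

The pencil spanned by $H_i$ and $H_j$ is $G$-stable, so it is defined over $k$. It gives a projection from a plane, $g\colon X\dashrightarrow\mathbb P^1_k$. By Lemma 3, $g$ has exactly two non-integral geometric fibres.

Choose a coordinate $t$ on $\mathbb P^1_k$ such that the fibre $H_\infty$ at infinity is neither $H_i$ nor $H_j$. The two points under $H_i$ and $H_j$ form a $G$-stable set, so they are the roots of a quadratic polynomial $q\in k[t]$. Then
$$\operatorname{div}(g^*q)=H_i+H_j-2H_\infty=\Delta+\Delta',$$
where
$$\Delta=\Gamma_{C_i}+\Gamma_{C_j}-H_\infty,\qquad \Delta'=\Gamma_{C_i'}+\Gamma_{C_j'}-H_\infty.$$
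By equivariance, $G_L$ fixes $\Delta$ and $\Delta'$, and the other elements of $G$ exchange them.

Let $\beta\in\operatorname{Br}k(t)$ be the class of the cyclic algebra $(L/k,q)$. Then $g^*\beta$ is represented by the 2-cocycle $a$ below, and we define a 1-cochain $d$ alongside it:
$$a_{\sigma,\tau}=\begin{cases}g^*q&\text{if }\sigma,\tau\notin G_L,\\ 1&\text{otherwise,}\end{cases}\qquad\qquad d_\sigma=\begin{cases}\Delta&\text{if }\sigma\notin G_L,\\ 0&\text{otherwise.}\end{cases}$$
We have
$$\operatorname{div}a_{\sigma,\tau}=\sigma d_\tau-d_{\sigma\tau}+d_\sigma,$$
since both sides are $\Delta+\Delta'$ if $\sigma,\tau\notin G_L$, and $0$ otherwise. Moreover $[\Delta]=C_i+C_j-H=2v_T$, so $[d_\sigma]=v_T-\sigma v_T$ for all $\sigma$.

By (F2), $g^*\beta$ lies in $\operatorname{Br}X$, and $r(g^*\beta)=[v_T]=r(\alpha)$. Hence $\alpha-g^*\beta$ comes from $\operatorname{Br}k$, and so $\alpha\in g^*\operatorname{Br}k(\mathbb P^1)$.

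Now suppose that $\alpha\in\operatorname{Br}_0X$. Then $\alpha$ is vertical for every pencil, so only the condition on the fibres matters. A non-integral hyperplane section contains a line or is a sum of two conics. In $|H|\cong\mathbb P^4$, such sections therefore lie in the union of 16 planes and the images of the five surfaces $|C_i|\times|C_i'|$. A general line in $|H|$ misses this two-dimensional closed set. Since $k$ is infinite, we can choose such a line over $k$, and all fibres of the resulting projection are geometrically integral.

### Part (b)

If $n=0$, project from a hyperplane to $\mathbb P^0$. If $n=1$, take the map $g$ constructed above for a nonconstant class.

If $n=2$, choose $\alpha_1,\alpha_2$ generating $\operatorname{Br}X/\operatorname{Br}_0X$. By Lemma 1, their pairs have the form $\{i,j\}$ and $\{i,l\}$, with $i,j,l$ distinct.

The linear system spanned by $H_i,H_j,H_l$ is $G$-stable, and it has no base points by Lemma 3. It has dimension 2, because a pencil of hyperplane sections of a projective surface always has a base point. It therefore defines a morphism $f\colon X\to\mathbb P^2_k$, which is projection from a line disjoint from $X$. Since $f^*\mathcal O(1)$ is ample, $f$ is finite, and hence surjective.

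The pencils used in (a) for $\alpha_1$ and $\alpha_2$ are contained in this linear system, so the corresponding maps to $\mathbb P^1$ factor through $f$. Thus $f^*\operatorname{Br}k(\mathbb P^2)$ contains $\alpha_1$, $\alpha_2$ and $\operatorname{Br}_0X$, which together generate $\operatorname{Br}X$. ∎

**Remark (other fields).** The proof uses only two properties of $k$ and $X$: the field $k$ is infinite, and each class in $\mathcal C$ contains a divisor defined over the field of definition of that class. The Theorem therefore holds whenever these two properties do.

In characteristic not 2, the second property follows from the hypothesis of [VAV, §3], namely that each rank 4 quadric containing $X$ has a smooth point over its field of definition. Indeed, the two families of planes on such a quadric cut out the pencils $|C_i|$ and $|C_i'|$, and a smooth point lies on exactly one plane of each family.
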